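# The Conforti–Cornuéjols conjecture for square-free monomial ideals generated in degree at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a square-free monomial ideal generated in degree at most three. We prove that $\mathrm{gr}_I(R)$ is reduced if and only if the set covering polyhedron of $I$ is integral and no restriction of $I$ to six variables is the ideal of the clutter $Q_6$. This proves the Conforti–Cornuéjols conjecture and the $\tau=2$ conjecture for all clutters whose edges have at most three vertices. In these degrees it removes the unmixedness and equal-degree hypotheses from a theorem of Gitler, Reyes and Villarreal, with $Q_6$ as the only exception. In every degree, we also replace their bound for the $a$-invariant of the Rees algebra by an exact formula.

## 1. Introduction

A *clutter* $\mathcal C$ on $V=\{1,\dots,n\}$ is a nonempty family of nonempty subsets of $V$, called edges, none of which contains another. We assume that every vertex lies in an edge. Its edge ideal $I\subset R=K[x_1,\dots,x_n]$, where $K$ is a field, is generated by the monomials $\prod_{i\in E}x_i$ for $E\in\mathcal C$.

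We identify subsets of $V$ with their incidence vectors. We write $u(B)=\sum_{v\in B}u_v$ and $|u|=u(V)$. A *cover* is a set, not necessarily minimal, that meets every edge. For $u\in\mathbb N^V$ put
$$\tau(u)=\min\{u(B): B\text{ a cover}\},\qquad \nu(u)=\max\{j: E_1+\dots+E_j\le u\text{ for some }E_i\in\mathcal C\}.$$
Then $\nu\le\tau$. We have $x^u\in I^j$ if and only if $\nu(u)\ge j$, and $x^u\in I^{(j)}$ if and only if $\tau(u)\ge j$.

*Minors* are obtained by setting variables equal to $0$ or $1$. The *restriction* to $U\subseteq V$ is the minor formed by the edges contained in $U$. The clutter $\mathcal C$

- is *ideal* if the polyhedron $\{y\ge0: y(E)\ge1\text{ for all }E\in\mathcal C\}$ has integral vertices;
- *packs* if $\nu(\mathbf 1)=\tau(\mathbf 1)$, and has the *packing property* if all its minors pack;
- has the *max-flow min-cut property* (MFMC) if $\nu(u)=\tau(u)$ for all $u\in\mathbb N^V$.

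We use two standard facts.

**(F1)** The following are equivalent: $\mathcal C$ has MFMC; $\mathrm{gr}_I(R)$ is reduced; $I^j=I^{(j)}$ for all $j$; $\mathcal C$ is ideal and $R[It]$ is normal [GRV, Theorem 4.6].

**(F2)** MFMC implies the packing property. By a theorem of Lehman, the packing property implies idealness. Minors of ideal clutters are ideal. See [Co, Chapter 1].

The basic ideal clutter that does not pack is
$$Q_6=\{125,\ 134,\ 236,\ 456\},$$
for which $\tau(\mathbf 1)=2$ and $\nu(\mathbf 1)=1$.

### Previous results

Conforti and Cornuéjols [CC] conjectured that the packing property implies MFMC. Conjectures 4.17–4.19 and 4.21 of [GRV] are versions of this statement. A clutter is *minimally non-packing* if it does not pack but all its proper minors do. The stronger *$\tau=2$ conjecture* of Cornuéjols, Guenin and Margot [CGM] says that every ideal minimally non-packing clutter has $\tau(\mathbf 1)=2$.

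The Conforti–Cornuéjols conjecture is known for graphs ([SVV], [GRV, Proposition 4.27]), binary clutters [Se] and dyadic clutters [CGM]. It has more recently been proved for several special families, including:

- cubic path ideals of graphs [AB];
- clutters of coordinate subspaces over finite fields [AL];
- $(n-2)$-uniform clutters [RS];
- Alexander duals of connected ideals [BDS].

See [BDS] for further cases. To my knowledge the conjecture was open for $3$-uniform clutters.

Put $I_i=I\cap K[x_j:j\ne i]$. The concluding theorem of Gitler, Reyes and Villarreal [GRV, Theorem 5.10] assumes that $\mathcal C$ is ideal and that $I$ is unmixed and generated in a single degree. It states that $\mathrm{gr}_I(R)$ is then reduced if and only if every $I_i$ is normal.

### New results

**Theorem A.** *Suppose that every edge of $\mathcal C$ has at most three vertices. The following are equivalent.*

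1. *$\mathrm{gr}_I(R)$ is reduced, that is, $\mathcal C$ has MFMC.*
2. *$\mathcal C$ has the packing property.*
3. *$\mathcal C$ is ideal and $I^2=I^{(2)}$.*
4. *$\mathcal C$ is ideal and no restriction of $\mathcal C$ is isomorphic to $Q_6$.*

**Corollary B.** *Suppose that every edge of $\mathcal C$ has at most three vertices.*

1. *If $\mathcal C$ is ideal and minimally non-packing, then $\mathcal C\cong Q_6$.*
2. *If $\mathcal C$ is ideal and $\mathcal C\not\cong Q_6$, then $\mathrm{gr}_I(R)$ is reduced if and only if every $I_i$ is normal.*
3. *If $\mathcal C$ is $3$-uniform and has the packing property, then all nonzero invariant factors of the matrix with columns $(E,1)$, $E\in\mathcal C$, equal $1$.*

Part 3 is the case $d=3$ of Villarreal's conjecture [GRV, Conjecture 4.23]. Dupont and Villarreal [DV] proved that conjecture for uniform clutters that have a perfect matching and covering number two.

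The last result holds in every degree. Suppose that $I$ is generated in degree $d\ge2$, has height $g\ge 2$, and has reduced associated graded ring. Grade $R[It]$ by $\deg x_i=1$ and $\deg t=1-d$. Theorem 5.1 of [GRV] gives
$$a(R[It])\ge-[\,n-(d-1)(g-1)\,],$$
with equality if $I$ is unmixed.

**Theorem C.** *Under these hypotheses, let $\rho$ be the least number of edges whose union is $V$. Then, whether or not $I$ is unmixed,*
$$a(R[It])=-(\rho+d-1),\qquad \operatorname{reg}R[It]=n-\rho-d+2.$$

For $d=2$ this recovers the known equality between the regularity and the matching number of a bipartite graph [Ci].

We do not settle the Conforti–Cornuéjols conjecture for edges of size four or more. The characterization by $Q_6$ fails for unrestricted edge sizes, since there are infinitely many ideal minimally non-packing clutters [CGM].

**Method.** The study of edges that meet every minimum cover once is standard; see [CGM, KS]. The dimension count in Section 3 is inspired by Gasparian's proof of the perfect graph theorem [Ga]. The main new ingredient is Lemma 3.2, which gives linear independence modulo $2$.

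## 2. A minimal counterexample

In Sections 2–5, $\mathcal C$ is an ideal clutter without MFMC whose edges have at most three vertices. We show that it has a restriction isomorphic to $Q_6$.

Let
$$k=\min\{\tau(u):\nu(u)<\tau(u)\}.$$
If $\nu(u)=0$, the complement of the support of $u$ is a cover, so $\tau(u)=0$. Hence $k\ge2$. Lowering one coordinate by $1$ lowers $\tau$ by at most $1$. Therefore
$$\tau(u)\ge j\ \text{ and }\ j<k\quad\Longrightarrow\quad \nu(u)\ge j. \tag{2.1}$$

Call $w\in\mathbb N^V$ *critical* if $\nu(w)<k$ and $w$ is coordinatewise minimal subject to $\tau(w)\ge k$. In that case $\tau(w)=k$. Every $u$ with $\nu(u)<k\le\tau(u)$ dominates a critical vector.

Fix a critical vector $w$ and replace $\mathcal C$ by its restriction to the support of $w$. This preserves idealness. It also preserves $\tau$ and $\nu$ on vectors supported there, and hence preserves $k$. So from now on $w\ge\mathbf 1$.

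We work in $\mathbb Q^V\times\mathbb Q$. Put $\hat w=(w,k)$, and $\hat E=(E,1)$ for an edge $E$. For a family $G$ of edges, with repetitions allowed, put $\hat G=\sum_{E\in G}\hat E$. Each cover $B$ defines a linear form
$$s_B(u,j)=u(B)-j,$$
and this form determines $B$. We write $s_B(w)$, $s_B(E)$, $s_B(G)$ for its values at $\hat w$, $\hat E$, $\hat G$. These values are nonnegative integers, and $s_B(E)=|B\cap E|-1\le2$.

A cover $B$ is *tight* if $s_B(w)=0$. By the minimality of $w$, every vertex lies in a tight cover. An edge is a *core edge* if it meets every tight cover exactly once.

**Lemma 2.1.** *If $\nu(u)\ge j$ and $u(D)=j$ for every tight cover $D$, then $u$ is a sum of $j$ core edges.*

*Proof.* Take edges with $E_1+\dots+E_j\le u$. For tight $D$ we have $j=u(D)\ge\sum_i|E_i\cap D|\ge j$. So each $E_i$ meets $D$ once, and $u-\sum_i E_i$ vanishes on $D$. The union of the tight covers is $V$. ∎

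Since $\mathcal C$ is ideal, linear programming duality gives numbers $\lambda_E\ge0$ with $\sum\lambda_E=k$ and $\sum\lambda_EE\le w$. The argument of Lemma 2.1 shows that $\lambda$ is supported on core edges and that
$$\sum_E\lambda_E\hat E=\hat w. \tag{2.2}$$
In particular, every vertex lies in a core edge.

An *obstruction* for an edge $E$ is a cover $B$ with $s_B(E)>s_B(w)$.

**Lemma 2.2.** *Every edge has an obstruction, and every non-core edge has a tight one. If $B$ is an obstruction for a core edge $E$, then $s_B(w)=1$, $|E|=3$ and $E\subseteq B$. Moreover $|w|=3k$.*

*Proof.* If $E$ had no obstruction, then $\tau(w-E)\ge k-1$. By (2.1) this would give $\nu(w)\ge k$, a contradiction. A non-core edge has a tight obstruction by definition.

An obstruction $B$ for a core edge $E$ is not tight, so $1\le s_B(w)<s_B(E)\le2$. This gives the claims about $B$ and $E$. Finally $|w|=3k$ follows from (2.2). ∎

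For each edge $E$ fix an obstruction $B_E$, chosen tight if $E$ is not a core edge.

## 3. A basis made of edges

Let $S=\{x,y,z\}$ be any core edge, and let $v\in S$. Subtracting $S-e_v$ from $w$ lowers the weight of a tight cover by at most $1$, and that of any other cover by at most $2$. Hence $\tau(w-S+e_v)\ge k-1$. By (2.1) there is a family $M_v$ of $k-1$ edges such that
$$T_v:=w-\sum_{E\in M_v}E\ \ge\ S-e_v .$$
Thus $\hat w=\hat M_v+(T_v,1)$, and for every cover $B$,
$$s_B(M_v)=s_B(w)+1-T_v(B). \tag{3.1}$$
Let $\mathcal M$ be the family consisting of $S$ and the members of $M_x$, $M_y$, $M_z$. Whenever a core edge $S$ is under discussion, $M_v$, $T_v$ and $\mathcal M$ refer to this construction.

**Lemma 3.1.**

(a) *Let $E\in M_v$ and $B=B_E$. Then $B\cap S=\{v\}$ and $s_B(E)=s_B(w)+1$, and $s_B$ vanishes on the other members of $M_v$.*

(b) *If $B$ is any obstruction for $S$, then $s_B$ vanishes on all members of $M_x$, $M_y$, $M_z$.*

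(c) *If $N\in\mathcal M$ is not a core edge, then $s_{B_N}$ equals $1$ on $N$ and $0$ on the other members of $\mathcal M$.*

(d) *$\mathcal M$ consists of $3k-2$ distinct edges.*

*Proof.* (a) We have $s_B(M_v)\ge s_B(E)\ge s_B(w)+1$. By (3.1), equality holds throughout and $T_v(B)=0$. So $B$ misses $S\setminus\{v\}$. Being a cover, it contains $v$.

(b) Here $s_B(w)=1$ and $T_v(B)\ge2$, so (3.1) gives $s_B(M_v)=0$.

(c) Say $N\in M_v$, and put $B=B_N$. Then $s_B(w)=0$, and (a) gives the values on $M_v$ and on $S$. For $p\in S\setminus\{v\}$ we have $T_p(B)\ge1$, because $v\in B$. So $s_B(M_p)=0$.

(d) By (a), no $M_v$ has a repeated member. The set $B_E\cap S$ equals $\{v\}$ for $E\in M_v$ and equals $S$ for $E=S$. So the four parts of $\mathcal M$ are disjoint. ∎

The next lemma holds for any labelling of the vertices of $S$.

**Lemma 3.2 (halving).** *For $v\in S$ let $G_v\subseteq M_v$ be a set of core edges. Let $A$ be empty or consist of one core edge. Suppose that all coordinates of $\hat A+\hat G_x+\hat G_y+\hat G_z$ are even, and put*
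$$(u,j)=\hat w+\tfrac12\bigl(\hat A+\hat G_y-\hat G_x-\hat G_z\bigr).$$
*Then $u\in\mathbb N^V$, $j$ is a positive integer, and $\tau(u)\ge j$. If $\nu(u)\ge j$, there is a core edge $P$ containing $x$ with $s_{B_P}(A)\ge1$.*

*Proof.* The vector $(u,j)$ is integral by the parity assumption. We have
$$2(u,j)=(T_x+T_z,\,2)+(\hat M_x-\hat G_x)+(\hat M_z-\hat G_z)+\hat G_y+\hat A .$$
Every term after the first is a sum of vectors $\hat E$, and $T_x+T_z\ge S$. Hence $j\ge 1$, $u\ge S/2$, and $s_B(u,j)\ge-\tfrac12$ for every cover $B$. By integrality, $u\ge S$ and $s_B(u,j)\ge0$. Thus $\tau(u)\ge j$.

Now suppose $\nu(u)\ge j$. All members of $A,G_x,G_y,G_z$ are core edges, so $s_D(u,j)=0$ for every tight $D$. By Lemma 2.1, $u$ is a sum of $j$ core edges. Since $u\ge S$, one of them, say $P$, contains $x$.

Put $B=B_P$. By Lemma 2.2, $x\in B$ and $s_B(w)=1$. So $T_y(B)\ge1$, and (3.1) gives $s_B(G_y)\le s_B(M_y)\le1$. Therefore
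$$2=s_B(P)\le s_B(u,j)\le1+\tfrac12\bigl(s_B(A)+1\bigr),$$
which gives $s_B(A)\ge1$. ∎

**Lemma 3.3.** *The vectors $\hat E$, for $E\in M_x\cup M_y\cup M_z$, are linearly independent modulo $2$.*

*Proof.* Suppose that $\hat G\equiv0\pmod2$ for some nonempty $G\subseteq M_x\cup M_y\cup M_z$. Then $s_B(G)$ is even for every cover $B$. By Lemma 3.1(c), $G$ consists of core edges.

Put $G_v=G\cap M_v$, and label $S$ so that $|G_y|$ is smallest. Apply Lemma 3.2 with $A=\emptyset$. Since $|G_y|<|G_x|+|G_z|$, we have $j<k$. So $\nu(u)\ge j$ by (2.1). The lemma then gives $0=s_{B_P}(\emptyset)\ge1$, a contradiction. ∎

**Proposition 3.4.** *We have $w=\mathbf 1$ and $|V|=3k$. Moreover, for every core edge $S$:*

(a) *For each $v\in S$ there is a tight cover $X_v$ such that $X_v\cap S=\{v\}$ and $s_{X_v}$ vanishes on $\mathcal M$.*

(b) *The vectors $\hat E$ $(E\in\mathcal M)$ and $(e_v,0)$ $(v\in S)$ form a basis of $\mathbb Q^V\times\mathbb Q$.*

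(c) *There is a subspace $L$ of dimension $3k-2$ that contains $\hat E$ whenever $E\in\mathcal M$ or $E$ is a core edge.*

(d) *$B_S$ is the only obstruction for $S$.*

*Proof.* We have $|T_v|\ge3k-3(k-1)=3$. So $T_v\ge S-e_v+e_{v'}$ for some vertex $v'$. Let $X_v$ be a tight cover containing $v'$. By (3.1), $T_v(X_v)\le1$. Hence $X_v$ misses $S\setminus\{v\}$, and so it contains $v$. Now $T_p(X_v)\ge1$ for all three $p\in S$, and (3.1) gives (a).

Consider a rational linear relation among the $3k+1$ vectors in (b). Applying the forms $s_{X_v}$ shows that the coefficients of the vectors $(e_v,0)$ vanish. Applying $s_{B_S}$ then shows, by Lemma 3.1(b), that the coefficient of $\hat S$ vanishes. The remaining vectors are independent modulo $2$, hence independent over $\mathbb Q$.

Thus $|V|+1\ge3k+1$. Since $w\ge\mathbf 1$ and $|w|=3k$, we obtain $w=\mathbf 1$, $|V|=3k$ and (b).

For (c), take the common kernel of the three independent forms $s_{X_v}$. For (d), Lemmas 2.2 and 3.1(b) show that all obstructions for $S$ give the same values on the basis in (b). ∎

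This already proves the Conforti–Cornuéjols conjecture in our setting, because we have found a restriction that does not pack. The next two sections identify that restriction.

**Corollary 3.5.**

(a) *If $u\in\mathbb N^V$, $|u|=3k$, $\tau(u)\ge k$ and $u\ne w$, then $\nu(u)\ge k$.*

(b) *Let $F$ be a core edge, and let $E\ne F$ be an edge of size three with $s_{B_F}(E)\ge1$. Then $\nu(w+E)\ge k+1$.*

*Proof.* (a) Otherwise $u$ dominates a critical vector $w'$. Proposition 3.4 applies to every critical vector, so $w'$ is a $0/1$ vector with $|w'|=3k=|V|$. Then $w'=w$, and so $u=w$, a contradiction.

(b) Put $u=w+E-F\ge 0$. For a cover $B$,
$$s_B(u,k)=s_B(w)+s_B(E)-s_B(F).$$
This is nonnegative if $B$ is not an obstruction for $F$. Otherwise $B=B_F$ by Proposition 3.4(d), and the value is at least $1+1-2=0$. So $\tau(u)\ge k$. By (a), $\nu(u)\ge k$. Adding $F$ proves the claim. ∎

## 4. There are exactly $2k$ core edges

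**Lemma 4.1.** *Two distinct core edges share at most one vertex. Consequently, each vertex lies in at most $k$ core edges.*

*Proof.* Suppose that $S=\{x,y,z\}$ and $\{x,y,z'\}$ are distinct core edges. Put $\delta=e_z-e_{z'}$. A tight cover contains $z$ if and only if it contains $z'$. So $\delta(D)=0$ for tight $D$, while $|\delta(B)|\le1$ for all $B$. Hence $\tau(w\pm\delta)\ge k$.

By Corollary 3.5(a) and Lemma 2.1, $w\pm\delta$ is the sum of a family $H^\pm$ of $k$ core edges. For every cover $B$,
$$s_B(H^\pm)=s_B(w)\pm\delta(B). \tag{4.1}$$

The disjoint union $H^+\sqcup H^-\sqcup M_z$ has $3k-1$ members. By Proposition 3.4(c), there is a nontrivial relation $\sum\mu_E\hat E=0$ indexed by these members. Let $\alpha$ be the maximum of $|\mu_E|$ over $H^+\sqcup H^-$, and let $\beta$ be the maximum over $M_z$.

First let $E\in H^\pm$ and $B=B_E$. Then $s_B(E)=2$ and $s_B(w)=1$. By (4.1), $\delta(B)=\pm1$, and $s_B$ vanishes on all other members of $H^+\sqcup H^-$. The cover $B$ misses one of $z,z'$, so it contains $x$ or $y$. Thus $s_B(M_z)\le1$ by (3.1). Applying $s_B$ to the relation gives $2|\mu_E|\le\beta$. Hence $2\alpha\le\beta$.

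Next let $E\in M_z$, $B=B_E$ and $s=s_B(w)\in\{0,1\}$. By Lemma 3.1(a), $B$ misses $x$ and $y$. So it contains both $z$ and $z'$, and $s_B(H^\pm)=s$. Applying $s_B$ to the relation and using Lemma 3.1(a) gives $(s+1)|\mu_E|\le2s\alpha$. Hence $\beta\le\alpha$.

It follows that $\alpha=\beta=0$, a contradiction.

For the last claim, let $x$ be any vertex and take a core edge $\{x,y,z\}$. The tight cover $X_y$ has $k$ vertices and misses $x$. Distinct core edges through $x$ meet $X_y$ in distinct vertices. ∎

For distinct core edges $F$ and $S$, write $F\to S$ if $s_{B_F}(S)\ge1$. Let $\Sigma$ be the set of core edges $S$ such that $F\to S$ for some $F$. We will show that $\Sigma$ is empty.

**Lemma 4.2.** *If $S\in\Sigma$, then $w+S$ is a sum of $k+1$ distinct core edges $P$, each satisfying $P\to S$.*

*Proof.* By Corollary 3.5(b) and Lemma 2.1, $w+S$ is a sum of $k+1$ core edges. None of them is $S$, because $\nu(w)<k$. If $P$ occurs $m\ge1$ times, applying $s_{B_P}$ gives
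$$2m\le1+s_{B_P}(S)\le3.$$
So $m=1$ and $P\to S$. ∎

**Lemma 4.3.** *If $F\to S$, then $F\in\Sigma$.*

*Proof.* If $s_{B_S}(F)\ge1$, then $S\to F$ and we are done. So assume $s_{B_S}(F)=0$. Since $|B_F\cap S|\ge2$, Lemma 3.1(a) shows that $F$ belongs to no $M_v$.

The four forms $s_{X_x},s_{X_y},s_{X_z},s_{B_S}$ are independent modulo $2$. To see this, evaluate them first at $\hat w$ and then at the vectors $(e_v,0)$, $v\in S$. Their common kernel over $\mathbb F_2$ therefore has dimension $3k-3$. It contains the $3k-3$ vectors of Lemma 3.3, so it is spanned by them. It also contains $\hat F$. Hence
$$\hat F\equiv\hat G\pmod 2\qquad\text{for some }G\subseteq M_x\cup M_y\cup M_z .$$
Since $F$ is a core edge, Lemma 3.1(c) shows that $G$ consists of core edges. The last coordinate shows that $|G|$ is odd. Since $F\notin G$, we have $|G|\ge3$.

Put $G_v=G\cap M_v$. Label $S$ so that $|G_y|$ is smallest and $x\notin F$. This is possible because $|F\cap S|\le1$. Apply Lemma 3.2 with $A=\{F\}$. We have
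$$|G_x|+|G_z|-|G_y|\ge\max(|G_x|,|G_z|)\ge1,$$
so $j\le k$.

We claim that $\nu(u)\ge j$. If $j<k$, this follows from (2.1). If $j=k$, the displayed inequalities are equalities. Since $|G|\ge 3$, each $G_v$ then consists of a single edge $E_v$, and
$$u=w+\tfrac12(F+E_y-E_x-E_z),\qquad |u|=3k.$$
If $u=w$, then $F\subseteq E_x\cup E_z$. So $F$ shares two vertices with $E_x$ or $E_z$, contrary to Lemma 4.1. Thus $u\ne w$, and Corollary 3.5(a) proves the claim.

Lemma 3.2 now gives a core edge $P$ containing $x$ with $s_{B_P}(F)\ge1$. Since $x\notin F$, we have $P\ne F$. So $P\to F$. ∎

**Proposition 4.4.** *For distinct core edges $F$ and $S$ we have $s_{B_F}(S)=0$. There are exactly $2k$ core edges, and each vertex lies in exactly two of them.*

*Proof.* Suppose that $\Sigma\ne\emptyset$. For each $S\in\Sigma$ fix a decomposition of $w+S$ as in Lemma 4.2. Its members lie in $\Sigma$ by Lemma 4.3.

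Consider the finite Markov chain on $\Sigma$ that moves from $S$ to each of these $k+1$ members with probability $1/(k+1)$. Let $\pi$ be a stationary distribution. Averaging the decompositions with weights $\pi_S$ gives
$$\hat w+\sum_S\pi_S\hat S=(k+1)\sum_F\pi_F\hat F,\qquad\text{so}\qquad \hat w=\sum_S k\pi_S\,\hat S .$$
For $F\in\Sigma$, stationarity gives
$$(k+1)\,k\pi_F\le\sum_{S:\,F\to S}k\pi_S\le\sum_Sk\pi_S\,s_{B_F}(S)=s_{B_F}(w)=1 .$$
Thus $w=\mathbf 1$ is a nonnegative combination of core edges with all coefficients at most $1/(k+1)$. Every vertex then lies in at least $k+1$ core edges, contrary to Lemma 4.1.

So $\Sigma=\emptyset$, which is the first claim. Applying $s_{B_F}$ to (2.2) now gives $2\lambda_F=1$ for every core edge $F$. The other two claims follow from (2.2). ∎

## 5. Proofs of Theorem A and Corollary B

**Proposition 5.1.** *We have $k=2$ and $\mathcal C\cong Q_6$.*

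*Proof.* Let $H$ be the set of core edges and $\mathcal T$ the set of tight covers. Fix $S=\{x,y,z\}\in H$. Let $m_v$ be the number of non-core edges in $M_v$, and put $m=m_x+m_y+m_z$.

*Step 1: $H\subseteq\mathcal M$ and $m=k-2$.* Consider the vectors $\hat E$, where $E$ is a core edge or a non-core member of $\mathcal M$. They are independent. Indeed, in a linear relation the forms $s_{B_N}$ of Lemma 3.1(c) force the non-core coefficients to vanish. The forms $s_{B_F}$, $F\in H$, then force the others to vanish, by Proposition 4.4.

These vectors lie in $L$, so $2k+m\le3k-2$. Hence $\mathcal M$ contains $3k-2-m\ge2k$ core edges. As $|H|=2k$, the claim follows.

*Step 2: the tight covers are $X_x,X_y,X_z$ and the covers $B_N$ for non-core $N\in\mathcal M$.* Let $D$ be tight, with $D\cap S=\{v\}$. By (3.1), $s_D(M_p)=0$ for $p\in S\setminus\{v\}$, and $s_D(M_v)\le1$.

If $s_D(M_v)=0$, then $s_D$ and $s_{X_v}$ agree on the basis of Proposition 3.4(b), so $D=X_v$. Otherwise $s_D$ equals $1$ on one edge $N\in M_v$ and $0$ on the others. This edge is not a core edge, and the same comparison gives $D=B_N$.

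The listed covers take different values on the basis, so they are distinct. Hence $|\mathcal T|=k+1$, and each $v\in S$ lies in exactly $1+m_v$ tight covers.

*Step 3: a counting identity.* Let $v\in S$ and $F\in H$. By Step 1 and Lemma 3.1(a), $v\in B_F$ exactly when $F=S$ or $F\in M_v$. There are $1+(k-1-m_v)=k-m_v$ such $F$. So $v$ lies in exactly $k+1$ of the $3k+1$ covers
$$D\ \ (D\in\mathcal T),\qquad B_F\ \ (F\in H).$$
This list does not depend on $S$, and every vertex lies in some core edge. So the count holds for every vertex. For any edge $E$ we obtain
$$\sum_{D\in\mathcal T}s_D(E)+\sum_{F\in H}s_{B_F}(E)=(k+1)|E|-(3k+1).$$
The left side is nonnegative and $k\ge2$. Hence every edge has size three, and
$$\sum_{D\in\mathcal T}s_D(E)+\sum_{F\in H}s_{B_F}(E)=2 .\tag{5.1}$$

*Step 4: $k=2$.* Suppose that $k\ge3$. By Step 1, $\mathcal M$ contains a non-core edge $N$. By Step 2, Lemma 3.1(c) and Proposition 3.4(a), we have $\sum_{D\in\mathcal T}s_D(N)=1$. By (5.1), exactly one $F\in H$ has $s_{B_F}(N)\ne0$.

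Corollary 3.5(b) gives $\nu(w+N)\ge k+1$. Since all edges have size three, there are edges $E_0,\dots,E_k$ with
$$\hat w+\hat N=\hat E_0+\dots+\hat E_k. \tag{5.2}$$
Apply $\sum_{D\in\mathcal T}s_D$ to (5.2). The left side gives $1$. So exactly one summand, say $E_0$, is not a core edge, and $\sum_{D\in\mathcal T}s_D(E_0)=1$. By (5.1), exactly one $F'\in H$ has $s_{B_{F'}}(E_0)\ne0$.

Choose $P\in H\setminus\{F,F'\}$ and apply $s_{B_P}$ to (5.2). The left side gives $1$. The right side is even, because $s_{B_P}(E_0)=0$ and $s_{B_P}$ takes only the values $0$ and $2$ on $H$. This is a contradiction, so $k=2$.

*Step 5: identification.* There are now six vertices and four core edges. Each vertex lies in two core edges, and two core edges share at most one vertex. So the vertices correspond bijectively to the six pairs of core edges, and $H\cong Q_6$.

A tight cover has two vertices and covers $H$. The clutter $Q_6$ has exactly three covers of size two, and they partition $V$. Since $|\mathcal T|=3$, these are the tight covers. Every edge of $\mathcal C$ has three vertices and meets each of these three disjoint sets, so it meets each exactly once. Thus every edge is a core edge, and $\mathcal C=H$. ∎

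**Proof of Theorem A.** In Section 2 we replaced the original clutter by a restriction. So Proposition 5.1 proves (4)⇒(1).

By (F1) and (F2), condition (1) implies (2) and (3), and each of (2) and (3) implies that $\mathcal C$ is ideal. Suppose that the restriction to some $U$ is isomorphic to $Q_6$. This restriction does not pack, and $\prod_{i\in U}x_i\in I^{(2)}\setminus I^2$. So both (2) and (3) fail. Hence each of (2) and (3) implies (4). ∎

**Proof of Corollary B.** (1) The clutter $\mathcal C$ is ideal and does not have MFMC, so it has a $Q_6$ restriction. This minor does not pack, so it is all of $\mathcal C$.

(2) If $\mathrm{gr}_I(R)$ is reduced, then every restriction of $\mathcal C$ has MFMC. So every $I_i$ is normal by (F1).

If $\mathrm{gr}_I(R)$ is not reduced, then the restriction to some $U$ is isomorphic to $Q_6$, and $U\ne V$ by hypothesis. Choose $i\notin U$ and put $f=\prod_{j\in U}x_j$. Then $f\notin I_i^2$. But $f^2$ is the product of the four generators supported in $U$, so $f^2\in I_i^4$. Thus $I_i^2$ is not integrally closed.

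(3) By Theorem A, $\mathrm{gr}_I(R)$ is reduced. For a uniform clutter this implies the stated conclusion, by [GRV, Corollary 4.22]. ∎

The exception in part 2 is necessary. Deleting a vertex of $Q_6$ leaves two edges, and a clutter with two edges has MFMC. So all the ideals $I_i$ of $Q_6$ are normal, although its associated graded ring is not reduced.

## 6. Proof of Theorem C

Now let $\mathcal C$ be any $d$-uniform clutter as in Theorem C. By (F1), $\nu=\tau$, and $R[It]$ is the normal semigroup ring of the cone
$$\{(u,b)\in\mathbb R^{n+1}: u\ge0,\ b\ge0,\ u(B)\ge b\text{ for all covers }B\}.$$
By the theorems of Hochster and Danilov–Stanley [BH, Theorem 6.3.5], $R[It]$ is Cohen–Macaulay, and its canonical module is spanned by the monomials $x^ut^b$ with $(u,b)$ in the interior of this cone. Therefore
$$-a(R[It])=\min\{\,|u|-(d-1)b:\ (u,b)\in\mathbb Z^{n+1},\ u\ge\mathbf 1,\ b\ge1,\ \nu(u)\ge b+1\,\}.$$

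Since $I$ has height at least two, no edge equals $V$, so $\rho\ge2$. Let $u$ be the sum of $\rho$ edges whose union is $V$, and let $b=\rho-1$. This pair is admissible and has value
$$d\rho-(d-1)(\rho-1)=\rho+d-1 .$$

Conversely, let $(u,b)$ be admissible. Choose $b+1$ edges with sum at most $u$, and let $r$ be the number of vertices outside their union. Since $u\ge\mathbf 1$, we have $|u|\ge d(b+1)+r$. Adding one edge through each of these $r$ vertices shows that $\rho\le b+1+r$. Hence
$$|u|-(d-1)b\ \ge\ b+d+r\ \ge\ \rho+d-1 .$$

This proves the formula for the $a$-invariant. The ring $R[It]$ is standard graded and Cohen–Macaulay of dimension $n+1$. So its regularity is $a(R[It])+n+1=n-\rho-d+2$. ∎

**Example.** The complete $3$-partite clutter with parts of sizes $2,m,m$, where $m\ge2$, has MFMC [GRV, Corollary 4.26]. Here $\rho=m$, so $a(R[It])=-(m+2)$. The earlier bound gives only $a(R[It])\ge-2m$, so the gap is unbounded.
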